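\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\uni}{\mathcal{U}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\rind}{ind}
\DeclareMathOperator{\ch}{ch}
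\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Multiplicities, strata and birational sheets in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two conjugacy classes of a connected reductive group $G$, in any characteristic, lie in the same Lusztig stratum if and only if the multiplicities in their rings of regular functions are asymptotically proportional. We compute the limit distribution of the multiplicities, up to a constant, from the Weyl group representation labelling the stratum. For $G$ complex semisimple simply connected we also find the constant, and we show that the birational sheets are the connected components of the loci where the limit distribution is fixed.
\end{abstract}

\section{Introduction}
The conjugacy classes of a connected reductive group $G$ can be sorted into finitely many families in several ways, and one would like to recognize each family from an invariant of its members. A natural candidate is the $G$-module of regular functions on a class. Borho and Kraft \cite{BK} examined how the multiplicities in this module vary along a sheet of a semisimple Lie algebra. Losev \cite{Los} introduced birational sheets, along which the multiplicities are constant, and conjectured that the multiplicities tell them apart. Ambrosio \cite{Amb} constructed birational sheets in a simply connected group and proved that they partition it. The spherical ones and their multiplicities are studied in \cite{AC}.

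A coarser partition of $G$, into \emph{strata}, is due to Lusztig \cite{Lus15}. The strata are the fibres of a map $x\mapsto E(x)$ from $G$ to the irreducible representations of the Weyl group $W$, built from the Springer correspondence and truncated induction. A second description, through Bruhat cells, is given in \cite[\S5]{Lus15}. The set of labels depends neither on the characteristic nor on the root system underlying $W$. Carnovale \cite{Car15,Car20} showed that the irreducible components of a stratum are sheets. A stratum need not be connected, and its classes can look unrelated: in $\mathsf G_2(\C)$, the involutions and the unipotent class of dimension $8$ make up one stratum.

In this paper we show that the strata are detected by multiplicities, and that birational sheets are cut out by the same invariant. Let $m_x(\lambda)$ be the dimension of the space of highest weight vectors of weight $\lambda$ among the regular functions on the class of $x$. Our main result, Theorem \ref{thm_strata}, holds in every characteristic: \emph{$x$ and $y$ lie in the same stratum if and only if the supports of $m_x$ and $m_y$ span the same cone and $m_x/m_y$ tends to one positive constant along all rational rays in its relative interior.} Thus the strata can be defined from the classes alone, viewed as homogeneous spaces.

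In Section \ref{s_measure} we encode the growth of $m_x$ in a measure $\mu_x$ on the dominant chamber. In Section \ref{s_poly} we attach to each label $E$ a $W$-invariant sum of squares $P_E$ and prove that these polynomials are linearly independent. The proof realizes them as fundamental classes of unipotent classes in characteristics $2$ and $3$, so bad characteristic is needed even for the theorem over $\C$. It relies on Lusztig's list of labels, which is our only case-by-case input. In Section \ref{s_strata} we compute $\mu_x$ from $P_{E(x)}$ up to a scalar (Theorem \ref{thm_limit}) and deduce the main result. It follows that the asymptotic multiplicities of a stratum, like its label, do not depend on the characteristic and are preserved by Langlands duality. Finally, in Section \ref{s_bir} we take $G$ complex, semisimple and simply connected. We give a closed formula for $\mu_x$, a criterion for birational induction in terms of weighted Dynkin diagrams, and the description of birational sheets (Theorem \ref{thm_bir}). The measure records only the leading term of $m_x$, and we make no claim about Losev's conjecture itself.

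Several ingredients have a history. For nilpotent orbits over $\C$, the link between asymptotic multiplicities and Springer representations goes back to Barbasch and Vogan \cite{BV80,BV82} and to Hotta and Kashiwara \cite{HK}, and in that case Theorem \ref{thm_limit} is essentially a reformulation of their results. That exact multiplicities separate complex nilpotent orbits follows from work of Vogan, see \cite{AV}. The polynomials of orbital varieties come from \cite{Jos,BBM}, the continuous limit of Kostant's formula from \cite{Hec}, and the convex-geometric treatment of multiplicities from \cite{Oko}. Weyl group averages of products over roots are used for reductive subgroups in \cite{LP}. To our knowledge, the limit formula for arbitrary classes and characteristic is new, as are the characterizations of strata and of birational sheets.

\section{Notations and conventions}\label{s_not}
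Let $G$ be a connected reductive group over an algebraically closed field $k$. Fix a Borel subgroup $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical. We write $X$ for the character lattice, $X^+$ for the dominant weights, $\Phi$ for the roots, $\Phi^+$ for the roots of $U$, and $\rho$ for their half sum. Put $N\coloneqq|\Phi^+|$ and $V\coloneqq X\otimes\R$. For $\lambda\in X^+$, let $\nabla(\lambda)$ be the dual Weyl module of highest weight $\lambda$ and let $\lambda^*\coloneqq-w_0\lambda$. Then $\dim\nabla(\lambda)=D(\lambda+\rho)$, where
\[
D(v)\coloneqq\prod_{\alpha\in\Phi^+}\frac{\langle v,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
We write $\rind$ for induction of modules and $\ind$ for Lusztig--Spaltenstein induction.

Let $S=\bigoplus_jS^j$ be the symmetric algebra of $X\otimes\Q$. Each $q\in S$ defines a differential operator $\partial_q$ on $V$, where $\partial_\nu$ is the derivative in the direction $\nu\in X$. We put $\Av\coloneqq|W|^{-1}\sum_{w\in W}w$. If $M$ is a connected reductive subgroup containing $T$, then $B_M=TU_M$ is $B\cap M$, and $\Phi_M^+$, $W_M$, $\Av_M$ have the evident meaning. A \emph{test function} is a $W$-invariant, smooth, compactly supported function on $V$. A measure supported in the closed dominant chamber is determined by its values on test functions.

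Irreducible representations of Weyl groups are taken over $\Q$; they are absolutely irreducible. For such an $E$, let $d_E$ be the least $d$ such that $E$ occurs in $S^d$. If it occurs there exactly once, $E$ is called \emph{good} and we regard it as a subspace of $S^{d_E}$.

We recall the definition of strata from \cite[\S\S2.1--2.4]{Lus15}. Let $\orb_x$ be the class of $x\in G$. Up to conjugation, $x$ has Jordan decomposition $su$ with $s\in T$, and $u$ lies in $M\coloneqq C_G(s)^\circ$. The Springer representation of $W_M$ attached to the class of $u$ and the trivial local system is good. Its degree $d$ in $S$ is the dimension of the Springer fibre of $u$ in $M$. The $W$-submodule of $S^d$ which it generates is irreducible and good \cite[3.2]{LS}, and it is denoted by $E(x)$. We have
\begin{equation}\label{eq_dim}
\dim\orb_x=2N-2d_{E(x)}.
\end{equation}
The \emph{strata} are the fibres of $x\mapsto E(x)$. The image of this map is the set $\mathcal S_2(W)$ of $2$-special representations, which does not depend on $k$.

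\section{The multiplicity measure}\label{s_measure}
\subsection{Graded domains}
The next lemma is standard in the theory of Newton--Okounkov bodies. It rests on the approximation theorem \cite[Theorem 1.6]{KK}: if a semigroup $\Gamma$ generates a lattice, and a closed convex cone without lines is contained, apart from $0$, in the interior of the cone spanned by $\Gamma$, then all lattice points of the smaller cone far enough from $0$ belong to $\Gamma$.

\begin{lemma}\label{lem_graded}
Let $R$ be a finitely generated $X$-graded domain with $R_0=k$. Let $\Lambda$ be the lattice and $\cone$ the cone generated by its weights, and assume that $\cone$ contains no line. Put $c\coloneqq\dim R-\rk\Lambda$. There is a positive continuous function $v$ on the relative interior $\cone^\circ$, homogeneous of degree $c$, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $n^{-c}\dim R_{n\lambda}\to v(\lambda)$ for all $\lambda\in\Lambda\cap\cone^\circ$;
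\item $n^{-\dim R}\sum_\lambda\dim R_\lambda\,\varphi(\lambda/n)\to\int_{\cone}\varphi v\,d\lambda$ for all continuous compactly supported $\varphi$, where $d\lambda$ gives covolume $1$ to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $R\neq k$. Inverting the non-zero homogeneous elements of $R$ gives a group ring $K[\Lambda]$, where $K$ is a function field of transcendence degree $c$. A flag of subvarieties at a smooth point of a model of $K$ gives a valuation with value group $\Z^c$ and residue field $k$. The pairs (weight, value) of homogeneous elements form a semigroup $\Gamma$ which generates $\Lambda\times\Z^c$ and has exactly $\dim R_\lambda$ points over $\lambda$. Let $\widehat\cone$ be the closed cone spanned by $\Gamma$.

Choose an integral linear form $h$ which is positive on $\cone\setminus\{0\}$. Since $\sum_{h(\lambda)\le n}\dim R_\lambda=O(n^{\dim R})$, the approximation theorem shows that $\widehat\cone\cap\{h\le1\}$ has finite volume. Being convex with non-empty interior, this set is bounded. Let $v(\lambda)$ be the volume of the fibre of $\widehat\cone$ over $\lambda$. It is positive and continuous on $\cone^\circ$ by convexity. Both limits now follow by counting lattice points, with upper bounds from $\Gamma\subset\widehat\cone$ and lower bounds from the approximation theorem.
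\end{proof}

\subsection{Definition of the measure}
Fix $x\in G$ and put $A\coloneqq k[\orb_x]$. The closure $\overline{\orb_x}$ is a finite union of classes, all of even dimension. Hence $A$ is the normalization of $k[\overline{\orb_x}]$, and it is a finite $k[G]$-module. The algebra $R\coloneqq A^U$ is finitely generated \cite[\S9]{Gro}, and $R_0=A^G=k$. Its weights are dominant and lie in the span of $\Phi$, so Lemma \ref{lem_graded} applies. We denote the resulting objects by $\Lambda_x,\cone_x,c_x,v_x$, and we set
\[
m_x(\lambda)\coloneqq\dim R_\lambda.
\]
In characteristic zero this is the multiplicity in $A$ of the simple module of highest weight $\lambda$.

Let $\Psi$ be the set of positive roots which are not orthogonal to $\cone_x$, and let $D_\Psi$ be the product of the factors of $D$ indexed by $\Psi$.

\begin{definition}
The \emph{multiplicity measure} of $x$ is $\mu_x\coloneqq D_\Psi\,v_x\,d\lambda$. Its support is $\cone_x$.
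\end{definition}

Put $e\coloneqq\dim R+|\Psi|$. For a function $a$ on $X$, or on $X^+$ and extended by zero, we write
\[
\Sigma_n(a,\varphi)\coloneqq\sum_\lambda a(\lambda)\,D(\lambda+\rho)\,\varphi\Big(\frac{\lambda+\rho}{n}\Big).
\]

\begin{lemma}\label{lem_modules}
Let $H$ be a finitely generated $X$-graded $R$-module and let $a(\lambda)=\dim H_\lambda$. There is $r\in\R$ such that $n^{-e}\Sigma_n(a,\varphi)\to r\mu_x(\varphi)$ for all test functions $\varphi$. If $H=R$, then $r=1$.
\end{lemma}

\begin{proof}
By filtering $H$, we may assume that it is $R/\mathfrak p$, for a homogeneous prime $\mathfrak p$, with weights shifted by some $\nu\in X$. For $\lambda\in\cone_x$ we have
\[
D(\lambda+\nu+\rho)=b_\nu D_\Psi(\lambda+\nu+\rho),\qquad b_\nu\coloneqq\prod_{\alpha\in\Phi^+\setminus\Psi}\frac{\langle\nu+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
If $\mathfrak p=0$, Lemma \ref{lem_graded} (ii) gives the limit with $r=b_\nu$, and $b_0=1$. Otherwise $\dim R/\mathfrak p<\dim R$, so $\Sigma_n=O(n^{e-1})$ and $r=0$.
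\end{proof}

\begin{lemma}\label{lem_e}
We have $e\le\dim\orb_x$.
\end{lemma}

\begin{proof}
Choose $\lambda\in\cone_x^\circ$ and $0\neq f\in R_\lambda$. Then $\Psi$ is the set of roots of the unipotent radical $U_\Psi$ of the standard parabolic subgroup defined by $\lambda$. Let $F$ be the $G$-module generated by $f$, and let $y\in\orb_x$ with $f(y)\neq0$. Evaluation at $y$ is a vector $\epsilon_y\in F^*$ with a non-zero component $\epsilon$ in the lowest weight space, which has weight $-\lambda$. The line $k\epsilon$ is a limit of $T$-translates of $k\epsilon_y$. Its stabilizer lies in the opposite parabolic subgroup, so it meets $U_\Psi$ trivially. Since $T$ normalizes $U_\Psi$, semicontinuity shows that $k\epsilon_y$, and hence $y$, has finite stabilizer in $U_\Psi$. Thus the general $U$-orbit in $\orb_x$ has dimension at least $|\Psi|$, and $\dim R\le\dim\orb_x-|\Psi|$.
\end{proof}

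\subsection{Euler characteristics}
In positive characteristic, taking highest weight vectors is not exact. We get around this with a theorem of Touz\'e and van der Kallen \cite[Theorem 1.5]{TvdK}: if $A'$ is a finitely generated commutative $G$-algebra with a good filtration and $F'$ is a finitely generated equivariant $A'$-module, then the total cohomology $H^*(G,F')$ is a finitely generated module over the invariants of $A'$.

\begin{lemma}\label{lem_euler}
Let $F$ be a finitely generated $G$-equivariant $A$-module. For each $\lambda\in X^+$, the space $H^*(G,F\otimes\nabla(\lambda^*))$ is finite-dimensional; let $\chi_F(\lambda)$ be its Euler characteristic. There is $r\in\R$ such that $n^{-e}\Sigma_n(\chi_F,\varphi)\to r\mu_x(\varphi)$ for all test functions $\varphi$.
\end{lemma}

\begin{proof}
We have $k[G/U]=\bigoplus_{\lambda\in X^+}\nabla(\lambda^*)$, and $(A\otimes k[G/U])^G=R$ as graded algebras. With the conjugation action on $k[G]$, the algebra $A'=k[G]\otimes k[G/U]$ has a good filtration \cite[II.4.20, II.4.21]{Jan}. Since $A$ is finite over $k[G]$, the theorem applies to $F'=F\otimes k[G/U]$. The invariants of $A'$ act through $R$, so $H^*(G,F')$ is a finitely generated graded $R$-module. Apply Lemma \ref{lem_modules} to its even and odd parts.
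\end{proof}

For $f=\sum_\nu f_\nu e^\nu\in\Q[X]$, define a function on $X^+$ by
\[
a_f(\lambda)\coloneqq\sum_\nu f_\nu\dim\nabla(\lambda)_\nu.
\]
It does not change if $f$ is replaced by a $W$-conjugate.

Let $M\supset T$ be a connected reductive subgroup, and let $B_M$ act on $U_M$ by conjugation. A finitely generated $B_M$-equivariant $k[U_M]$-module $F$ has a finite free $T$-equivariant resolution. Hence there is $f\in\Z[X]$, the \emph{$K$-polynomial} of $F$, such that
\[
\ch F=f\cdot\ch k[U_M]=f\prod_{\alpha\in\Phi_M^+}(1-e^{-\alpha})^{-1}.
\]

\begin{lemma}\label{lem_induced}
In this situation, suppose that each $F^j\coloneqq R^j\rind_{B_M}^GF$ is a finitely generated equivariant $A$-module. Then $\sum_j(-1)^j\chi_{F^j}=a_f$.
\end{lemma}

\begin{proof}
Put $F_\lambda=F\otimes\nabla(\lambda^*)$. By the tensor identity and the spectral sequence for induction \cite[I.4.5, I.4.8]{Jan}, the value of the left side at $\lambda$ is the Euler characteristic of $H^*(B_M,F_\lambda)=H^*(U_M,F_\lambda)^T$. This is computed by the weight zero part of the normalized Hochschild complex, with terms $F_\lambda\otimes I^{\otimes i}$, where $I\subset k[U_M]$ is the augmentation ideal. The weights of $I$ are non-empty sums of negative roots, so this part has finite total dimension. Its Euler characteristic is the constant term of
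\[
\ch F_\lambda\sum_{i\ge0}(-\ch I)^i=\frac{\ch F_\lambda}{\ch k[U_M]}=f\cdot\ch\nabla(\lambda^*),
\]
which is $a_f(\lambda)$.
\end{proof}

\section{Invariant polynomials attached to strata}\label{s_poly}
\begin{definition}
For a good representation $E\subset S^{d_E}$ and $0\neq p\in E$, set $P_E\coloneqq\Av(p^2)$.
\end{definition}

This is a non-zero invariant of degree $2d_E$, because it is a sum of squares. Since $(\mathrm{Sym}^2E)^W$ is a line, a different choice of $p$ only rescales it.

\subsection{Fundamental classes of unipotent classes}
We use equivariant cohomology $H_G^*$ and equivariant Borel--Moore homology $H^G_*$ with coefficients in $\Ql$, where $\ell\neq\operatorname{char}k$, and we omit Tate twists. In this subsection $S$ stands for $S\otimes\Ql$.

Let $\uni$ be the unipotent variety, of dimension $2N$, and let $\pi\colon\widetilde\uni=G\times^BU\to\uni$ be the Springer map. We identify $S^j$ with $H_G^{2j}(\widetilde\uni)=H_T^{2j}(U)$ by sending $\nu\in X$ to the first Chern class of the line bundle with fibre $\nu$. The complex $\mathcal K\coloneqq R\pi_*\Ql$ is the restriction of the direct image of $\Ql$ under the small map $\widetilde G=G\times^BB\to G$. It inherits a $W$-action from the Galois covering $G/T\times T^{reg}$ of the regular semisimple locus. In every characteristic \cite[\S\S3--6]{Lus84},
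\begin{equation}\label{eq_springer}
\mathcal K\simeq\bigoplus_{(\orb,\mathcal L)}E_{\orb,\mathcal L}\otimes\IC(\overline\orb,\mathcal L)[-2d_\orb],\qquad 2d_\orb=2N-\dim\orb,
\end{equation}
where $\IC(\overline\orb,\mathcal L)$ restricts to $\mathcal L$ in degree $0$ and the non-zero $E_{\orb,\mathcal L}$ are pairwise distinct irreducible representations. For trivial $\mathcal L$ we obtain the Springer representation $E_\orb$ of Section \ref{s_not}, and $d_{E_\orb}=d_\orb$.

Poincar\'e duality on $\widetilde\uni$ and push-forward along $\pi$ give maps
\[
\tau\colon S^j\longrightarrow H^G_{4N-2j}(\uni).
\]
The following facts are well known over $\C$, see \cite{BM}. We include a proof valid for all $k$.

\begin{lemma}\label{lem_tau}
The action of $W$ on $H^*_G(\uni,\mathcal K)=S$ is the natural one. Moreover, $\tau=\tau\circ\Av$, and $\tau$ maps $S^W$ bijectively onto $H_*^G(\uni)$.
\end{lemma}

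\begin{proof}
We have $H_G^*(\widetilde G)=S\otimes H^*(T)$. The surjection onto $S$ which kills $H^{>0}(T)$ has two descriptions. It is the restriction to $\widetilde\uni$, which is equivariant for the action coming from $\mathcal K$. It is also the restriction to $G/T\times T^{reg}$ followed by the projection onto $S\otimes H^0(T^{reg})$, which is equivariant for the natural action. So the two actions agree.

The invariant part of the direct image on $G$ is the constant sheaf, so $\mathcal K^W$ is the constant sheaf on $\uni$. By \eqref{eq_springer} it equals $\IC(\uni)$, and the dualizing complex of $\uni$ is $\IC(\uni)[4N]$. Hence $\tau$ is induced by a morphism $\mathcal K\to\IC(\uni)$, which is non-zero over the regular class. Up to a shift, this is a morphism from a semisimple perverse sheaf to a simple one. It is therefore invertible on $\mathcal K^W$ and zero on the other summands.
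\end{proof}

For a unipotent class $\orb$, let $Q_\orb\in S^W$ be the unique invariant with $\tau(Q_\orb)=[\overline\orb]$. It has degree $2d_\orb$.

\begin{proposition}\label{prop_classes}
The polynomials $Q_\orb$ are linearly independent, and each $Q_\orb$ is a non-zero multiple of $P_{E_\orb}$.
\end{proposition}

\begin{proof}
Up to an even shift, the equivariant homology of a class is the cohomology of the classifying space of a centralizer, so it vanishes in odd degrees. As there are finitely many unipotent classes, the same holds for every locally closed union of them. Let $\uni'$ be the closed union of the classes with $d_\orb\ge d$. The long exact sequence shows that $H^G_*(\uni')\to H^G_*(\uni)$ is injective. The classes $[\overline\orb]$ with $d_\orb=d$ form a basis of $H^G_{4N-4d}(\uni')$, and the first claim follows.

Fix $\orb$, put $d=d_\orb$ and $\Omega=\uni\setminus\overline\orb$, and take $0\neq p\in E_\orb\subset S^d$. By \eqref{eq_springer}, $E_\orb$ does not occur in $H_G^*(\Omega,\mathcal K)=H_G^*(\pi^{-1}\Omega)$. Hence $p$ restricts to zero on $\pi^{-1}\Omega$, and so does $p^2$. Thus $\tau(p^2)$ vanishes on $\Omega$ and comes from $H^G_{4N-4d}(\overline\orb)$, which is spanned by $[\overline\orb]$. By Lemma \ref{lem_tau}, $\tau(p^2)=\tau(P_{E_\orb})\neq0$, and the second claim follows.
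\end{proof}

\subsection{Linear independence}
A stratum need not contain a unipotent class. However, $P_E$ depends only on $W$, so we are free to change the ground field.

\begin{proposition}\label{prop_indep}
The polynomials $P_E$, for $E\in\mathcal S_2(W)$, are linearly independent.
\end{proposition}

\begin{proof}
If $W=\prod_iW_i$, then $\mathcal S_2(W)=\prod_i\mathcal S_2(W_i)$ by \cite[1.2]{Lus15}, and the polynomial of an external tensor product is the product of the polynomials of the factors, in separate variables. So we may assume that $W$ is irreducible. It suffices to treat the labels $E$ with a fixed value $d$ of $d_E$.

For a prime $r$, let $\mathcal S^r\subset\mathcal S_2(W)$ be the set of representations $E_\orb$, where $\orb$ runs over the unipotent classes of the group over $\overline{\mathbb F}_r$ with the root datum of $G$. By \cite[1.5, 2.5]{Lus15}:
\begin{itemize}[noitemsep]
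\item outside types $\mathsf G_2$ and $\mathsf E_8$, we have $\mathcal S_2(W)=\mathcal S^2$;
\item in type $\mathsf G_2$, we have $\mathcal S_2(W)=\mathcal S^3$;
\item in type $\mathsf E_8$, there is one label outside $\mathcal S^2$, with $d_E=12$, and there are four labels outside $\mathcal S^3$, with $d_E=10,14,24,32$.
\end{itemize}
In every case, the labels with $d_E=d$ all lie in a single $\mathcal S^r$. Apply Proposition \ref{prop_classes} in characteristic $r$.
\end{proof}

\section{Multiplicities along strata}\label{s_strata}
\subsection{Sums of weight multiplicities}
For $Q\in S^W\otimes\R$ and a test function $\varphi$, set
\begin{equation}\label{eq_I}
I_Q(\varphi)\coloneqq\int_{\R_{\ge0}^{\Phi^+}}\big(\partial_Q(D\varphi)\big)\Big(\sum_{\alpha\in\Phi^+}t_\alpha\alpha\Big)\,dt.
\end{equation}
The integrand has compact support, since $\Phi^+$ lies in an open half-space.

\begin{lemma}\label{lem_inj}
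The linear map $Q\mapsto I_Q$ is injective on $S^W\otimes\R$.
\end{lemma}

\begin{proof}
Let $Q\neq0$. Choose a smooth compactly supported $\eta$ with $(\partial_Q\eta)(0)\neq0$. As $Q$ is invariant, we may average and assume that $\eta$ is invariant. Then $\psi=\big(\prod_{\alpha\in\Phi^+}\partial_\alpha\big)\eta$ is anti-invariant, so it vanishes on the walls and equals $D\varphi$ for a test function $\varphi$. Integrating once in each $t_\alpha$ gives $I_Q(\varphi)=(-1)^N(\partial_Q\eta)(0)\neq0$.
\end{proof}

We expand elements of $\Q[X]$ in the completion of $S$ by $e^\nu=\sum_i\nu^i/i!$. We say that $f$ \emph{begins with} $q\in S^j$ if $f-q$ has only terms of degree greater than $j$.

\begin{lemma}\label{lem_kostant}
If $f\in\Q[X]$ begins with $q\in S^j$, then $n^{j-2N}\Sigma_n(a_f,\varphi)\to I_{\Av(q)}(\varphi)$ for all test functions $\varphi$.
\end{lemma}

\begin{proof}
Replacing $f$ by $\Av(f)$, we may assume $q=\Av(q)$. Put $\psi=D\varphi$. Kostant's formula reads
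\[
\dim\nabla(\lambda)_\nu=\sum_{w\in W}\det(w)\,\mathcal P\big(w(\lambda+\rho)-\rho-\nu\big),
\]
where $\mathcal P$ is the partition function of $\Phi^+$. The points $w(\lambda+\rho)$ run once through the regular points of $\rho+X$. The function $\psi$ is anti-invariant and vanishes at the other points. Therefore
\[
\Sigma_n(a_f,\varphi)=n^N\sum_{b\in\N^{\Phi^+}}\ \sum_\nu f_\nu\,\psi\Big(z_b+\frac\nu n\Big),\qquad z_b\coloneqq\frac1n\Big(\rho+\sum_\alpha b_\alpha\alpha\Big).
\]
By Taylor's formula, the inner sum is $n^{-j}(\partial_q\psi)(z_b)+O(n^{-j-1})$, uniformly in $b$. Only $O(n^N)$ values of $b$ contribute. Finally, $n^{-N}\sum_b(\partial_q\psi)(z_b)$ converges to $I_q(\varphi)$ as a Riemann sum.
\end{proof}

\subsection{The limit formula}
\begin{theorem}\label{thm_limit}
For every $x\in G$ there is a non-zero real number $\kappa_x$ such that, for all test functions $\varphi$,
\[
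\lim_{n\to\infty}n^{-\dim\orb_x}\sum_{\lambda\in X^+}m_x(\lambda)\dim\nabla(\lambda)\,\varphi\Big(\frac{\lambda+\rho}n\Big)=\mu_x(\varphi)=\kappa_x\,I_{P_{E(x)}}(\varphi).
\]
\end{theorem}

\begin{proof}
We construct a virtual equivariant $A$-module whose Euler characteristics can be computed, and then compare Lemmas \ref{lem_euler} and \ref{lem_kostant}.

Write $x=su$ with $s\in T$. Let $M=C_G(s)^\circ$, let $\orb^M$ be the class of $u$ in $M$, and put $d=d_{E(x)}$. The Springer fibre of $u$ in $M$ has dimension $d$, and $\orb^M$ has codimension $2d$ in the unipotent variety of $M$. Hence $\overline{\orb^M\cap U_M}$ has an irreducible component $Y$ of codimension $d$ in $U_M$. It is $B_M$-stable. Let $\widetilde Y$ be its normalization, and consider
\[
\sigma\colon Z\coloneqq G\times^{B_M}\widetilde Y\longrightarrow G,\qquad g*y\longmapsto gs\bar yg^{-1},
\]
where $\bar y$ is the image of $y$ in $Y$.

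The conjugation map $B\times^{B_M}sU_M\to sU$ is an isomorphism. Indeed, it is bijective, because the semisimple part of any element of $sU$ is $U$-conjugate to $s$ and $C_B(s)=B_M$; its differential at $1*s$ is onto; and its target is smooth. So $\sigma$ is the composite of a finite map $Z\to G\times^BsU$ and a proper map to $G$. Its image is $\overline{\orb_x}$. As $Z$ is normal and irreducible, $\sigma$ factors through a proper map to $\operatorname{Spec}A$. For $\nu\in X$, the modules $R^j\rind_{B_M}^G(k[\widetilde Y]\otimes\nu)$ are the cohomology groups of a line bundle on $Z$. They are thus finitely generated equivariant $A$-modules.

Let $f_0$ be the $K$-polynomial of $k[\widetilde Y]$. Fix a regular dominant $\omega\in X$ and put $f\coloneqq f_0(e^\omega-1)^d$. By Lemma \ref{lem_induced}, $a_f$ is an integral combination of functions $\chi_F$. Hence Lemma \ref{lem_euler} gives $r\in\R$ with
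\begin{equation}\label{eq_first}
n^{-e}\,\Sigma_n(a_f,\varphi)\longrightarrow r\mu_x(\varphi).
\end{equation}

The module $k[\widetilde Y]$ has support $Y$ and generic length one. So $f_0$ begins with the multidegree of $Y$, that is, with its class $p_Y\in S^d$ in $H_T^{2d}(U_M)$; see \cite[\S8.5]{MS}. Then $f$ begins with $p_Y\omega^d\in S^{2d}$. For the group $M$, the class $\tau(p_Y\omega^d)$ is the push-forward of $\omega^d\cap[M\times^{B_M}Y]$. This is a non-zero multiple of $[\overline{\orb^M}]$, because the generic fibre of $M\times^{B_M}Y\to\overline{\orb^M}$ is projective of dimension $d$ and $-\omega$ is ample on it.

By Lemma \ref{lem_tau} and Proposition \ref{prop_classes} for $M$, it follows that $\Av_M(p_Y\omega^d)$ is a non-zero multiple of $\Av_M(p^2)$, where $0\neq p\in E_{\orb^M}$. The factor is rational, since both polynomials are. Now $E_{\orb^M}\subset E(x)$, so averaging over $W$ gives $\Av(p_Y\omega^d)=bP_{E(x)}$ with $b\in\Q^\times$. By Lemma \ref{lem_kostant} and \eqref{eq_dim},
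\begin{equation}\label{eq_second}
n^{-\dim\orb_x}\,\Sigma_n(a_f,\varphi)\longrightarrow b\,I_{P_{E(x)}}(\varphi).
\end{equation}

By Lemma \ref{lem_inj}, the limit \eqref{eq_second} is non-zero for some $\varphi$. Comparison with \eqref{eq_first} gives $e\ge\dim\orb_x$, and equality holds by Lemma \ref{lem_e}. Hence $r\mu_x=bI_{P_{E(x)}}$ and $r\neq0$. This is the second equality in the statement. The first is Lemma \ref{lem_modules} for $H=R$.
\end{proof}

\subsection{Characterization of strata}
\begin{theorem}\label{thm_strata}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic, and let $x,y\in G$. The following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $x$ and $y$ lie in the same stratum;
\item the measures $\mu_x$ and $\mu_y$ are proportional;
\item $\cone_x=\cone_y$, and there is $\kappa>0$ such that $m_x(n\lambda)/m_y(n\lambda)\to\kappa$ for all $\lambda\in\Lambda_x\cap\Lambda_y\cap\cone_x^\circ$.
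\end{enumerate}
Moreover, the measures of elements taken from pairwise distinct strata are linearly independent.
\end{theorem}

\begin{proof}
Theorem \ref{thm_limit} shows that (i) implies (ii). Together with Lemma \ref{lem_inj} and Proposition \ref{prop_indep}, it gives the last assertion, and hence that (ii) implies (i).

Each of (ii) and (iii) forces $\cone_x=\cone_y$, so assume this. If the cone is $\{0\}$, both conditions hold. Otherwise, $x$ and $y$ have the same set $\Psi$, and $\Lambda_x\cap\Lambda_y$ has finite index in both lattices. Since $v_x$ and $v_y$ are continuous, (ii) holds exactly when they are proportional. In that case their degrees $c_x,c_y$ agree, and Lemma \ref{lem_graded} (i) gives (iii). Conversely, (iii) and the same lemma give $c_x=c_y$ and $v_x=\kappa v_y$ on all rational rays of $\cone_x^\circ$, hence on all of $\cone_x^\circ$.
\end{proof}

The limit formula also compares classes in different groups.

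\begin{corollary}\label{cor_char}
Let $G,G'$ be semisimple groups over algebraically closed fields, possibly of different characteristics, whose Weyl groups are identified as Coxeter groups. Identify $V$ and $V'$ by a $W$-equivariant linear map matching the dominant chambers. For $x\in G$ and $x'\in G'$, the measures $\mu_x$ and $\mu_{x'}$ are proportional if and only if $E(x)\simeq E(x')$. In particular, the set of multiplicity measures up to scalars is the same for $G$ and $G'$.
\end{corollary}

\begin{proof}
Each positive root of $G'$ is a positive multiple of a positive root of $G$. So the two versions of $D$, of the measure in \eqref{eq_I}, and of each $P_E$ differ by positive factors. Apply Theorem \ref{thm_limit}, Lemma \ref{lem_inj} and Proposition \ref{prop_indep}, recalling that both groups have the same set of labels \cite[2.3, 2.4]{Lus15}.
\end{proof}

\begin{remark}
The condition $c_x=0$ means that $m_x\le1$, that is, that $\orb_x$ is spherical. So Theorem \ref{thm_strata} contains Carnovale's result that sphericity is constant on strata \cite[\S5]{Car15}. It also shows that two spherical classes lie in the same stratum exactly when they have the same cone.
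\end{remark}

\section{Multiplicities along birational sheets}\label{s_bir}
From now on $k=\C$ and $G$ is semisimple and simply connected, so that centralizers of semisimple elements are connected. We determine the scalar which Theorem \ref{thm_limit} leaves open.

\subsection{A closed formula}
Let $x=su$ with $s\in T$, let $M=C_G(s)$, and let $\orb^M$ be the class of $u$ in $M$. Let $h\in\mathrm{Lie}(T)$ be the $M$-dominant element given by the weighted Dynkin diagram of $\orb^M$. Put
\[
\Phi_i\coloneqq\{\alpha\in\Phi\mid\alpha(s)=1,\ \alpha(h)=i\},\qquad
Q_x\coloneqq\frac1{|W_0|}\Av\Big(\prod_{\alpha\in\Phi_0\cup\Phi_1}\alpha\Big),
\]
where $W_0$ is the Weyl group of $\Phi_0$. We write $\Phi_0^+=\Phi_0\cap\Phi^+$.

\begin{proposition}\label{prop_closed}
We have $Q_{\orb^M}=|W_0|^{-1}\Av_M\big(\prod_{\alpha\in\Phi_0\cup\Phi_1}\alpha\big)$, so that $Q_x=\Av(Q_{\orb^M})$. Moreover, $\mu_x=I_{Q_x}$.
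\end{proposition}

\begin{proof}
Identify the unipotent variety of $M$ with the nilpotent cone of its Lie algebra $\mathfrak m$. Let $P\supset B_M$ be the parabolic subgroup of $M$ defined by $h$, and let $\mathfrak m_{\ge2}$ be the sum of the eigenspaces of $h$ with eigenvalue at least $2$. Then $M\times^P\mathfrak m_{\ge2}\to\overline{\orb^M}$ is a resolution.

The class of $M\times^{B_M}\mathfrak m_{\ge2}$ in the Springer resolution is $\prod_{\alpha\in\Phi_0^+\cup\Phi_1}\alpha$. This variety fibres over $M\times^P\mathfrak m_{\ge2}$. The relative tangent bundle has Euler class $\prod_{\alpha\in\Phi_0^+}(-\alpha)$, and the fibres have Euler characteristic $|W_0|$. Hence $\tau\big(\prod_{\alpha\in\Phi_0\cup\Phi_1}\alpha\big)=|W_0|\,[\overline{\orb^M}]$, and the first claim follows from Lemma \ref{lem_tau}.

The structure sheaf of $M\times^P\mathfrak m_{\ge2}$ has global sections $\C[\orb^M]$ and no higher cohomology \cite{McG,Hin,Pan}. Since $C_G(x)=C_M(u)$ and $\rind_M^G$ is exact, $R^j\rind_{B_M}^G\C[\mathfrak m_{\ge2}]$ is $\C[\orb_x]$ for $j=0$ and vanishes for $j>0$. By Lemma \ref{lem_induced}, $m_x=a_f$ with $f=\prod_{\alpha\in\Phi_0^+\cup\Phi_1}(1-e^{-\alpha})$; for $s=1$ this is McGovern's formula. The set $\Phi_1$ is $W_0$-stable, so by Weyl's denominator formula the average of $f$ over $W_0$ is $|W_0|^{-1}\prod_{\alpha\in\Phi_0\cup\Phi_1}(1-e^{-\alpha})$. This begins with $|W_0|^{-1}\prod_{\alpha\in\Phi_0\cup\Phi_1}\alpha$, of degree $2d_{E(x)}$. Lemma \ref{lem_kostant} and Theorem \ref{thm_limit} give $\mu_x=I_{Q_x}$.
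\end{proof}

With Theorem \ref{thm_strata} and Lemma \ref{lem_inj}, this describes the strata by root data alone.

\begin{corollary}
Two elements $x,y\in G$ lie in the same stratum if and only if $Q_x$ and $Q_y$ are proportional.\qed
\end{corollary}

\begin{example}
Let $G$ be of type $\mathsf G_2$. Let $\alpha$ be a short root, let $\beta$ be a long root orthogonal to it, and put $q=\alpha^2+\beta^2/3$. In degree $4$, averaging over $W$ is the same as averaging over all rotations, so $\Av(\alpha^2\beta^2)=\frac38q^2$ and $\Av(\beta^4)=\frac{27}8q^2$. For an involution $s$ we have $\Phi_0=\{\pm\alpha,\pm\beta\}$ and $\Phi_1=\varnothing$. For a short root element $u$ we have, up to $W$, $\Phi_0=\{\pm\beta\}$ and $\Phi_1=\{(\alpha\pm\beta)/2\}$. Hence $Q_s=\frac3{32}q^2$ and $Q_u=\frac38q^2$, so $\mu_u=4\mu_s$. This agrees with the known decompositions $\C[\orb_s]=\bigoplus_{\lambda\in X^+}\nabla(2\lambda)$ and $\C[\orb_u]=\bigoplus_{\lambda\in X^+}\nabla(\lambda)$.
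\end{example}

\subsection{The degree of the generalized Springer map}
Let $H$ be a connected complex reductive group with maximal torus $T$, and let $P=LU_P$ be a parabolic subgroup with $T\subset L$. For a unipotent class $\orb^L$ of $L$, the generalized Springer map
\[
\gamma\colon H\times^P\overline{\orb^L}U_P\longrightarrow\overline{\ind_L^H\orb^L}
\]
is proper and generically finite. The induction is called \emph{birational} if $\deg\gamma=1$.

\begin{proposition}\label{prop_degree}
If $\orb=\ind_L^H\orb^L$, then $\Av_H(Q_{\orb^L})=\deg(\gamma)\,Q_\orb$. Consequently, a unipotent class $\orb'$ of $H$ is induced from $(L,\orb^L)$ if and only if $Q_{\orb'}$ is proportional to $\Av_H(Q_{\orb^L})$, and it is birationally induced from $(L,\orb^L)$ if and only if the two polynomials are equal.
\end{proposition}

\begin{proof}
The invariants $Q_\orb$ do not depend on the choice of a Borel subgroup containing $T$, so we may choose $B_H\subset P$. The Springer map of $H$ factors as
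\[
H\times^{B_H}U_H\longrightarrow H\times^P\uni_LU_P\longrightarrow\uni_H.
\]
The first arrow arises from the Springer map of $L$ by base change along the smooth projection $\uni_LU_P\to\uni_L$, followed by induction from $P$ to $H$. Proper push-forward commutes with smooth pull-back, so this arrow sends the class $Q_{\orb^L}$ to $[H\times^P\overline{\orb^L}U_P]$. The second arrow sends the latter to $\deg(\gamma)[\overline\orb]$. Lemma \ref{lem_tau} gives the formula. The remaining claims follow from the linear independence in Proposition \ref{prop_classes}.
\end{proof}

The computation of $Q_{\orb^M}$ in Proposition \ref{prop_closed} applies to every connected reductive group. So both sides of this criterion can be read off from weighted Dynkin diagrams.

\subsection{Birational sheets}
We recall some notions from \cite[\S5]{Amb}. Let $x=su$ with $s\in T$, let $M=C_G(s)$, and let $\orb^M$ be the class of $u$ in $M$. For each $z\in Z(M)^\circ s$, the group $M$ is a Levi subgroup of $C_G(z)$. The Jordan class $J$ of $x$ is the union of the classes $\orb_{zu}$ with $z\in Z(M)^\circ s$ and $C_G(z)=M$. The points of $\overline J$ whose class has dimension $\dim\orb_x$ form the set
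\begin{equation}\label{eq_reg}
\overline J^{reg}=\bigcup_{z\in Z(M)^\circ s}G\cdot\big(z\ind_M^{C_G(z)}\orb^M\big).
\end{equation}
Keeping only those $z$ for which the induction is birational gives the \emph{birational closure} $\overline J^{bir}$. It is called a \emph{birational sheet} if $\orb^M$ is not birationally induced from a proper Levi subgroup of $M$. By \cite[\S5.3]{Amb}, the birational sheets are irreducible, there are finitely many of them, and they partition $G$.

\begin{theorem}\label{thm_bir}
Let $G$ be complex, semisimple and simply connected.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $J$ is the Jordan class of $x$, then $\overline J^{bir}=\{y\in\overline J\mid\mu_y=\mu_x\}$.
\item The birational sheets of $G$ are the connected components of the fibres of $x\mapsto\mu_x$, or equivalently of $x\mapsto Q_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_closed} and Lemma \ref{lem_inj}, $\mu_y=\mu_x$ is equivalent to $Q_y=Q_x$.

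(i) Let $y$ lie in the term of \eqref{eq_reg} indexed by $z$, and let $\gamma_z$ be the corresponding generalized Springer map. Propositions \ref{prop_closed} and \ref{prop_degree} give
\[
Q_x=\Av(Q_{\orb^M})=\deg(\gamma_z)\,Q_y.
\]
Thus $Q_y=Q_x$ for $y\in\overline J^{bir}$. Conversely, let $y\in\overline J$ with $Q_y=Q_x$. Comparing degrees and using \eqref{eq_dim}, we get $y\in\overline J^{reg}$. The displayed equality then forces $\deg\gamma_z=1$, so $y\in\overline J^{bir}$.

(ii) By (i), each birational sheet is contained in one fibre and is closed in it. Hence each fibre is a finite disjoint union of birational sheets, all closed in it and irreducible. These are its connected components.
\end{proof}

\begin{example}
Let $G=\mathrm{Sp}_4(\C)$, with roots $\pm\varepsilon_1\pm\varepsilon_2$ and $\pm2\varepsilon_i$. A transvection has $Q_x=(\varepsilon_1^2-\varepsilon_2^2)^2$, and a non-central involution has $Q_x=4\varepsilon_1^2\varepsilon_2^2$. These classes have dimension $4$ and lie in different strata. The subregular unipotent class has $Q_x=-\frac12(\varepsilon_1^2+\varepsilon_2^2)$. A semisimple element with centralizer $\mathrm{GL}_2$ gives the same polynomial, while one with centralizer $\C^\times\times\mathrm{Sp}_2$ gives twice this polynomial. So the subregular class is induced from both Levi subgroups, birationally from the first and with degree $2$ from the second, in accordance with \cite[\S5.3]{Amb}.
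\end{example}

\end{document}
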